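\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{pro}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{ass}[subsection]{Assumption}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pD}{{}^{\mathrm p}\!D}

\title{Nondegenerate exponential sums on spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

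\begin{document}

\begin{abstract}
We extend the estimate of Adolphson--Sperber and Denef--Loeser from tori to spherical varieties. The exponential sum of a nondegenerate function on a spherical variety has square-root cancellation in every characteristic. We bound the leading constant by an integral over the moment polytope if the variety is smooth and finite over the ambient representation, or if its open Borel orbit lifts to characteristic $0$. No resolution of singularities in characteristic $p$ is needed.

\medskip
\noindent\textbf{Key words:} exponential sum, spherical variety, moment polytope, stationary phase.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite field $k$ of characteristic $p$ and cardinality $q$, a prime $\ell\neq p$, an isomorphism $\Ql\cong\mathbb C$, and a nontrivial additive character $\psi$ of $k$. Let $f$ be a regular function on a $k$-variety $X$ of dimension $n$. One looks for an explicit condition on $f$ which implies
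\[\Big|\sum_{x\in X(k)}\psi(f(x))\Big|\leq D\,q^{n/2},\]
with a constant $D$ that can be read off from combinatorial data.

Deligne \cite[8.4]{WeilI} finds such a condition for the affine space. For a torus, Adolphson--Sperber \cite{AS} and Denef--Loeser \cite{DL} show that $D$ can be taken to be the normalized volume of the Newton polytope. In \cite{FL}, Fu and Li treat reductive groups for almost all $p$, using a variant of Kapranov's $\mathcal D$-modules \cite{Kap}. Li--Liu \cite{LL} and Fu--Li--Liu \cite{FLL} treat them with arithmetic $\mathcal D$-modules. The last paper allows every $p$, for split groups and representations that lift to characteristic $0$. All these varieties are spherical, and on any spherical variety the volume of the Newton polytope has a counterpart, due to Kazarnovskii \cite{Kaz} and Brion \cite{Brion}. We prove the corresponding estimate for spherical varieties in general.

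\subsection{Basic setting}\label{setting}
Let $G$ be a smooth connected affine group over $k$ with Lie algebra $\g$. Let $X$ be a geometrically integral separated $G$-variety of dimension $n\geq1$, and let
\[\varphi:X\to V\]
be a quasi-finite equivariant morphism to a finite dimensional representation. Each $\xi\in V^*$ gives a function $f_\xi=\xi\circ\varphi$ on $X$. Let $Y$ be the closure of $\varphi(X)$, and put
\[\deg\varphi=[\bar k(X):\bar k(Y)]\cdot\deg Y.\]
Let $Z\subset V\times\A^1$ be the closure of the set of points $(t\varphi(x),t)$ with $t\ne0$, and let $C\subset V$ be its fiber at $t=0$. Thus $C$ is a cone of dimension $n$, the \emph{cone at infinity}.

We call $X$ \emph{spherical} if $G$ is reductive and a Borel subgroup $B\subset G_{\bar k}$ has an open orbit in $X_{\bar k}$. We do not ask $X$ to be normal or $G$ to be split. These definitions, and those of \ref{polytope} and \ref{nondeg}, make sense over any perfect field.

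\subsection{The moment polytope}\label{polytope}
Suppose $X$ is spherical. Let $\Lambda$ be the lattice of weights of the $B$-eigenvectors in $\bar k(X)$. Let $\Sigma^+$ be the set of positive roots whose coroots do not vanish on $\Lambda$, and let $\rho$ be half the sum of all positive roots. Let $\mathcal A=\bigoplus_{m\geq0}\mathcal A_m$ be the integral closure of $\bar k[Z]$ in the function field of $X\times\Gm$. The \emph{moment polytope} $\Delta\subset\Lambda\otimes\mathbb R$ is the closure of the set of points $\lambda/m$, where $m\geq1$ and $\lambda$ is the weight of a $B$-eigenvector in $\mathcal A_m$. Put
\[D(\Delta)=n!\int_\Delta\ \prod_{\alpha\in\Sigma^+}\frac{\langle\lambda,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}\,\mathrm d\lambda,\]
where $\Lambda$ has covolume $1$. For a torus, $\Delta$ is the Newton polytope at infinity (up to sign) and $D(\Delta)=n!\operatorname{vol}(\Delta)$.

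\begin{pro}\label{degree}
If $X$ is spherical, then $\deg\varphi\leq D(\Delta)$.
\end{pro}

In characteristic $0$ equality holds, by \cite{Brion}. The proof of the inequality is in Appendix \ref{app}.

\subsection{Nondegeneracy}\label{nondeg}
For a geometric point $\xi$ of $V^*$, put
\[C_\xi=\{z\in C:\ \xi(vz)=0\text{ for all }v\in\g\},\qquad \delta(\xi)=\dim C_\xi.\]
We call $\xi$, or $f_\xi$, \emph{nondegenerate} if $C_\xi=\{0\}$. This says that for every nonzero $z\in C$, the function $g\mapsto\xi(gz)$ has no critical point on $G$. Since $\PP(C)$ is proper, the nondegenerate $\xi$ form an open subset $V^*_\nd$. It is stable under nonzero scalars. For tori and reductive groups this is the condition used in the papers quoted above; see \ref{groups}. The next statement, also proved in Appendix \ref{app}, shows that it is a generic condition.

\begin{pro}\label{exist}
Suppose that $G$, $X$ and $\varphi$ are defined over a number field and that $X$ is spherical. Then $V^*_\nd$ is nonempty, and it remains so modulo almost all primes.
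\end{pro}

One part of our theorem uses the following hypothesis.

\begin{ass}\label{lift}
There exist a discrete valuation ring $R$ of characteristic $0$ with residue field $\bar k$, a smooth affine $R$-scheme $\cU$, and a quasi-finite morphism $\cU\to\A_R^{\dim V}$ with the following properties.
\begin{enumerate}
\item Its special fiber is the restriction of $\varphi$ to a dense open subset $U\subset X_{\bar k}$.
\item Its geometric generic fiber is the restriction to the open Borel orbit of a morphism $\varphi':X'\to V'$ as in \ref{setting}, with $X'$ spherical.
\end{enumerate}
We write $\Delta'$ for the moment polytope of $\varphi'$.
\end{ass}

An orbit of a connected solvable group is smooth and affine. So for any spherical variety over a number field, the assumption holds modulo almost all primes. For a split reductive group with liftable representations it holds for every $p$, with $\cU$ the big cell.

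\subsection{The sums}
Let $u_1,\dots,u_s$ be invertible functions on $X$, and let $\chi_1,\dots,\chi_s$ be characters of $k^\times$. Write $\cL_\psi(f)$ and $\cL_\chi(u)$ for the Artin--Schreier and Kummer sheaves, and put
\[\cL=\bigotimes_j\cL_{\chi_j}(u_j),\qquad H^i(\xi)=H^i_c\big(X_{\bar k},\cL\otimes\cL_\psi(f_\xi)\big).\]
For an extension $k'$ of $k$ with $q'$ elements and $\xi\in V^*(k')$, put
\[S(\xi,k')=\sum_{x\in X(k')}\psi\big(\mathrm{Tr}_{k'/k}f_\xi(x)\big)\prod_j\chi_j\big(\mathrm N_{k'/k}u_j(x)\big).\]
If $X$ is smooth, let $\mu(f)$ be the length of the zero scheme of $\mathrm df$. We can now state our results.

\begin{thm}\label{main}
Let $G$, $X$ and $\varphi$ be as in \ref{setting}.
\begin{enumerate}
\item For every $\xi$, we have $H^i(\xi)=0$ for $i>n+\delta(\xi)$.
\item Over $V^*_\nd$, the groups $H^i(\xi)$ are the stalks of lisse sheaves.
\item Suppose that $X$ is smooth, $\varphi$ is finite and $\xi$ is nondegenerate. Then $H^i(\xi)=0$ for $i\neq n$, the group $H^n(\xi)$ is pure of weight $n$, and
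\[\dim H^n(\xi)=\mu(f_\xi)\leq\deg\varphi.\]
\item Suppose that Assumption \ref{lift} holds and $\xi$ is nondegenerate. Then $\dim H^n(\xi)\leq\deg\varphi'$.
\end{enumerate}
\end{thm}

\begin{cor}\label{sums}
Suppose $X$ is spherical. There is a constant $c$, independent of $k'$ and $\xi$, with the following properties.
\begin{enumerate}
\item For all $\xi$, we have $|S(\xi,k')|\leq c\,q'^{(n+\delta(\xi))/2}$.
\item Put $D=D(\Delta)$ if $X$ is smooth and $\varphi$ is finite, or $D=D(\Delta')$ if Assumption \ref{lift} holds. For nondegenerate $\xi$, we have
\[|S(\xi,k')|\leq D\,q'^{n/2}+c\,q'^{(n-1)/2}.\]
If $X$ is smooth and affine, then $|S(\xi,k')|\leq D\,q'^{n/2}$.
\end{enumerate}
\end{cor}

Square-root cancellation for nondegenerate functions thus holds with no restriction on $X$ or $p$. If neither hypothesis of (2) is satisfied, we do not prove that the constant is bounded by the integral. Part (1) is an analogue of Katz's estimate for singular sums \cite{Katz}.

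In Section \ref{secacyc}, we use the group action to turn the phase into a coordinate near infinity, and deduce parts (1) and (2) of Theorem \ref{main}. In Section \ref{secrank}, we calculate the rank by Laumon's method of stationary phase. In Section \ref{seclift}, we bound the cohomology of a hypersurface complement in a Borel orbit in characteristic $0$, and specialize the bound. Section \ref{secsums} completes the proofs and gives examples. Appendix \ref{app} contains the two facts about spherical cones stated above.

\section{Local acyclicity at infinity}\label{secacyc}

\subsection{}\label{notation}
In this section and the next we work over $\bar k$. Let $\PP=\PP(V\oplus\bar k)$, with homogeneous coordinates $(z:t)$. We identify $V$ with the open set $t\neq0$ by $x=z/t$, and we extend complexes on $V$ by zero without changing their names. The closure of $Y$ meets the hyperplane $t=0$ in $\PP(C)$.

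We call $K\in D^b_c(V,\Ql)$ \emph{semi-invariant} if its pullback by the action $G\times V\to V$ is isomorphic to $\cM\boxtimes K$, for a lisse sheaf $\cM$ of rank one on $G$. By Rosenlicht's lemma, $u_j(gx)$ is the product of $u_j(x)$ and an invertible function of $g$. Hence $\varphi_!\cL$ is semi-invariant.

The Fourier--Deligne transform is exact for the perverse $t$-structure \cite[1.3.2.3]{Laumon}. So for any $K\in\pD^{\leq0}(V)$, semi-invariant or not, and for $\xi$ in a dense open subset of $V^*$, we have
\begin{equation}\label{generic}
H^i_c\big(V,K\otimes\cL_\psi(\xi)\big)=0\qquad(i>0).
\end{equation}

\subsection{}\label{chart}
Let $K$ be semi-invariant and supported on $Y$. Fix a point $y=(z_0:0)$ of $\PP$ and a form $\xi_0\in V^*$ such that $\xi_0(\g z_0)\neq0$. Choose a linear form $l$ on $V$ with $l(z_0)\neq0$. Let $W\subset\PP$ be the chart $l\neq0$, whose points we write as $w=(z,t)$ with $l(z)=1$. Consider
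\begin{align*}
a&:G\times W\to\PP,&(g,w)&\mapsto(gz:t),\\
b&:G\times W\times V^*\to W\times\A^1\times V^*,&(g,w,\xi)&\mapsto(w,\xi(gz),\xi).
\end{align*}
Let $b_0:G\times W\to W\times\A^1$ be the fiber of $b$ over $\xi_0$. We write $s$ for the coordinate on $\A^1$.

\begin{lem}\label{coordinate}
The morphism $a$ is smooth, $b$ is smooth at $(1,y,\xi_0)$, and $b_0$ is smooth at $(1,y)$. Moreover $a^*K\cong\cM\boxtimes K|_W$.
\end{lem}

\begin{proof}
The action morphism $G\times\PP\to\PP$ is isomorphic to the projection, so $a$ is smooth. The source and target of $b$ are smooth over $W\times V^*$. On the fibers over $(y,\xi_0)$, the differential of $b$ at $1$ is $v\mapsto\xi_0(vz_0)$, which is surjective. This proves the assertions on $b$ and $b_0$. The last assertion follows from semi-invariance, since $G$ preserves $V\subset\PP$.
\end{proof}

\begin{pro}\label{ula}
Let $K$ be semi-invariant and supported on $Y$. Let $N$ be the extension by zero to $\PP\times V^*$ of the complex $K\otimes\cL_\psi(\xi(x))$ on $V\times V^*$. Then $N$ is universally locally acyclic over $V^*$ near every point $(y,\xi_0)$ with $y\notin\PP(C_{\xi_0})$.
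\end{pro}

\begin{proof}
Every constructible complex on a variety is universally locally acyclic over the ground field \cite[Th.\ finitude, 2.16]{SGA}. This property is preserved by base change and by tensoring with a lisse sheaf, and it is local for the smooth topology on the source.

This settles the case $y\in V$. If $y\notin V\cup\PP(C)$, then $N$ vanishes near $(y,\xi_0)$. In the remaining case we are in the situation of \ref{chart}. Let $N_0$ be the complex $K|_W\otimes\cL_\psi(s/t)$ on $W\times\A^1$, extended by zero along $t=0$. Since $\xi(gz/t)=\xi(gz)/t$, Lemma \ref{coordinate} gives
\[(a\times\mathrm{id})^*N\cong\cM\otimes b^*(N_0\boxtimes\Ql).\]
The complex $N_0\boxtimes\Ql$ is universally locally acyclic over $V^*$. Both $b$ and $a\times\mathrm{id}$ are $V^*$-morphisms which are smooth at $(1,y,\xi_0)$. Hence $N$ has the same property near $(y,\xi_0)$.
\end{proof}

\begin{thm}\label{lisse}
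Let $K$ be semi-invariant and supported on $Y$.
\begin{enumerate}
\item The Fourier--Deligne transform of $K$ has lisse cohomology sheaves on $V^*_\nd$.
\item If $K\in\pD^{\leq0}$, then $H^i_c(V,K\otimes\cL_\psi(\xi))=0$ for all $\xi$ and all $i>\delta(\xi)$.
\end{enumerate}
\end{thm}

\begin{proof}
Up to a shift, the transform is the direct image of $N$ by the proper morphism $\PP\times V^*\to V^*$. Over $V^*_\nd$ the complex $N$ is universally locally acyclic by Proposition \ref{ula}. This proves (1).

For (2), choose a line through $\xi$ that meets the open set where (\ref{generic}) holds. Restrict $N$ to the henselization of this line at $\xi$, and consider the triangle
\[N_\xi\to R\Psi(N)\to R\Phi(N)\to\]
on $\PP$. Its first two terms lie in $\pD^{\leq0}$, the second by the right $t$-exactness of nearby cycles \cite[4.4]{BBD}. So does the third. By Proposition \ref{ula}, $R\Phi(N)$ is supported on $\PP(C_\xi)$. This set has dimension $\delta(\xi)-1$, and is empty if $\delta(\xi)=0$. Hence $H^j(\PP,R\Phi(N))=0$ for $j\geq\delta(\xi)$. By the choice of the line, $H^i(\PP,R\Psi(N))=0$ for $i>0$. The exact sequence
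\[H^{i-1}(\PP,R\Phi(N))\to H^i(\PP,N_\xi)\to H^i(\PP,R\Psi(N))\]
gives the result.
\end{proof}

\section{Calculation of the rank}\label{secrank}

Throughout this section $X$ is smooth, $\varphi$ is finite and $\xi$ is nondegenerate. We put $f=f_\xi$ and $K=\varphi_*\cL$.

In the first lemma we cut the cone $C$ by $n$ of the linear forms $\xi(vz)$. This device is used to bound ranks of $\mathcal D$-modules on reductive groups in \cite{FL} and \cite[Section 1]{LL}.

\begin{lem}\label{milnor}
We have $\mu(f)\leq\deg\varphi$. In particular, $f$ has finitely many critical points.
\end{lem}

\begin{proof}
The linear forms $z\mapsto\xi(vz)$, $v\in\g$, have no common zero on $\PP(C)$, which has dimension $n-1$. So we can choose $v_1,\dots,v_n\in\g$ such that the forms $\xi(v_iz)$ have no common zero there. Let $\pi:V\to\A^n$ be the linear map they define. The center of the projection $(z:t)\mapsto(\pi(z):t)$ does not meet the closure of $Y$. Hence $\pi\varphi:X\to\A^n$ is finite of degree $\deg\varphi$. It is flat because $X$ is smooth, so its fiber over $0$ has length $\deg\varphi$. The components of $\pi\varphi$ are the derivatives of $f$ along the vector fields defined by the $v_i$. So this fiber contains the zero scheme of $\mathrm df$.
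\end{proof}

\subsection{}
Let $S$ be the henselization at $\tau=\infty$ of the projective line with coordinate $\tau$, and let $\eta$ be its generic point. For a variety $T$ and a complex on $T\times\eta$, we write $\Psi_\infty$ for its complex of nearby cycles on $T$. The following is a form of the acyclicity theorem of Katz and Laumon \cite[2.4]{KL}; we recall the usual proof by translation.

\begin{lem}\label{translation}
Let $t$ be a regular function on a variety $T$, and let $Q\in D^b_c(T,\Ql)$ vanish on $t=0$. Then $\Psi_\infty\big(Q\otimes\cL_\psi(\tau s/t)\big)=0$ on $T\times\A^1$.
\end{lem}

\begin{proof}
Call this complex of nearby cycles $\Psi$. Add a further coordinate $e$. The substitution $s\mapsto s+et/\tau$ is an $S$-automorphism of $T\times\A^1\times\A^1\times S$ which is the identity on the special fiber. It multiplies $Q\otimes\cL_\psi(\tau s/t)$ by the lisse sheaf $\cL_\psi(e)$. Nearby cycles commute with smooth pullback, so $\Psi\boxtimes\Ql\cong\Psi\boxtimes\cL_\psi(e)$. Since $\cL_\psi(e)$ is not constant, every stalk of $\Psi$ is zero.
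\end{proof}

\subsection{}
Let $\Gamma\subset\PP\times\PP^1$ be the hypersurface $c_0\xi(z)=c_1t$, and put $c=c_1/c_0$. Let $p_1$ and $p_2$ be the two projections. The first is an isomorphism over $V$, so we regard $V$ as an open subset of $\Gamma$. The second restricts to $\xi$ on $V$. Let $K_\Gamma$ be the extension of $K$ by zero to $\Gamma$.

\begin{lem}\label{twoacyc}
Let $F\subset V$ be the image under $\varphi$ of the set of critical points of $f$.
\begin{enumerate}
\item The complex $\Psi_\infty\big(K\otimes\cL_\psi(\tau\xi)\big)$ on $\PP$ is supported on $F$.
\item Over $\A^1\subset\PP^1$, the complex $K_\Gamma$ is locally acyclic for $p_2$ outside $F$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\varphi$ is finite, both assertions can be checked on $X$ at the points of $V$. Where $f$ is smooth, (2) is the local acyclicity of smooth morphisms. At the same points, (1) follows by smooth pullback from Lemma \ref{translation}, with $T$ a point and $t=1$.

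It remains to consider a point $y\in\PP(C)$. Apply \ref{chart} with $\xi_0=\xi$. We have
\[a^*\big(K\otimes\cL_\psi(\tau\xi)\big)\cong\cM\otimes b_0^*\big(K|_W\otimes\cL_\psi(\tau s/t)\big).\]
As $a$ and $b_0$ are smooth at $(1,y)$, Lemma \ref{translation} gives (1) at $y$.

For (2), consider
\[\Gamma'=\{(g,w,c)\in G\times W\times\A^1:\ \xi(gz)=ct\}.\]
The morphism $\Gamma'\to p_2^{-1}(\A^1)$ is a base change of $a$, so it is smooth. The projection $\Gamma'\to W\times\A^1$ is the base change of $b_0$ along $(w,c)\mapsto(w,ct)$. So it is smooth at each point of $\Gamma'$ of the form $(1,y,c)$. Both morphisms preserve $c$. Up to the factor $\cM$, the pullbacks to $\Gamma'$ of $K_\Gamma$ and of $K|_W\boxtimes\Ql$ are isomorphic. The latter complex is universally locally acyclic over $\A^1$, which proves (2).
\end{proof}

\subsection{}\label{recall}
For $M\in D^b_c(\A^1,\Ql)$ and $c\in\A^1(\bar k)$, let $a_c(M)$ be the total dimension of the complex of vanishing cycles of $M$ at $c$. Here total dimension means dimension plus Swan conductor, summed over the degrees with alternating signs. We use two known results.

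(i) (Laumon \cite[2.3.3.1, 2.4.3]{Laumon}.) Extend $M\otimes\cL_\psi(\tau c)$ by zero to $\PP^1\times\eta$. Its complex of nearby cycles has finite support, and its stalk at $c\in\A^1$ has Euler characteristic $-a_c(M)$.

(ii) (Deligne \cite[2.4]{Milnor}.) Let $x$ be an isolated critical point of a function on a smooth variety of dimension $n$. The vanishing cycles of $\Ql$ at $x$ have total dimension $(-1)^{n-1}\mu_x$, where $\mu_x$ is the Milnor number.

\begin{thm}\label{euler}
We have $\chi_c\big(X,\cL\otimes\cL_\psi(f)\big)=(-1)^n\mu(f)$.
\end{thm}

\begin{proof}
Extend $K\otimes\cL_\psi(\tau\xi)$ by zero to $\Gamma\times\eta$, and let $\Psi$ be its complex of nearby cycles on $\Gamma$. All nonzero multiples of $\xi$ are nondegenerate. So by Theorem \ref{lisse}(1) and proper base change, the number to be calculated is $\chi(\Gamma,\Psi)$.

By Lemma \ref{twoacyc}(1), the restriction of $\Psi$ to $V$ is supported on the finite set $F$. Hence $\Psi=\Psi'\oplus\Psi''$, with $\Psi'$ supported on $F$ and $\Psi''$ supported on $\Gamma-V$. Nearby cycles commute with proper direct images, so the same lemma gives $Rp_{1*}\Psi''=0$. In particular $R\Gamma(\Gamma,\Psi'')=0$.

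Put $M=Rf_!\cL$. Then $Rp_{2*}\Psi$ is the complex of nearby cycles in \ref{recall}(i). Its direct summand $Rp_{2*}\Psi''$ therefore has finite support. This summand has no global cohomology, so it is zero. It follows that $Rp_{2*}\Psi=Rp_{2*}\Psi'$ vanishes at $\infty$, and
\[\chi(\Gamma,\Psi)=-\sum_{c\in\A^1}a_c(M).\]
Over $\A^1$ we have $M=Rp_{2*}K_\Gamma$. By Lemma \ref{twoacyc}(2), the complex of vanishing cycles of $M$ at $c$ is the direct sum of those of $\cL$ at the critical points in $f^{-1}(c)$. Since $\cL$ is lisse of rank one, \ref{recall}(ii) gives $\sum_ca_c(M)=(-1)^{n-1}\mu(f)$.
\end{proof}

\section{Borel orbits in characteristic $0$ and specialization}\label{seclift}

For an integer $e$ invertible on the base and a faithful character of $\mu_e$, we write $\cK_e(w)$ for the Kummer sheaf of an invertible function $w$. In the next proposition an Euler characteristic is calculated by counting the zeros of a logarithmic form, as is done for subvarieties of tori in \cite{FK,Huh}. On a Borel orbit the equations of these zeros turn out to be linear.

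\begin{pro}\label{charzero}
Work over an algebraically closed field of characteristic $0$. Let $U'$ be a homogeneous space of dimension $n$ under a connected solvable affine group $B'$. Let $\varphi':U'\to V'$ be a quasi-finite equivariant morphism to a representation. Then there is an invertible function $h$ on $U'$ with the following property. For all general $(\xi,c)\in V'^*\times\A^1$ and all primes $e$ above a fixed bound, the function $f=\xi\circ\varphi'$ satisfies
\[\dim H^n_c\big(U'-f^{-1}(c),\ \cK_e(h\cdot(f-c))\big)\leq\deg\varphi'.\]
\end{pro}

\begin{proof}
Let $Y'$ be the normalization of the closure of $\varphi'(U')$ in the function field of $U'$. It is an affine $B'$-variety, and it contains $U'$ as an open subset by Zariski's main theorem. By the Lie--Kolchin theorem, the ideal of $Y'-U'$ contains a nonzero $B'$-eigenvector $h_0$. This function is invertible on the orbit $U'$.

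Choose a smooth projective compactification $\overline{U'}$ such that the boundary $E=\bigcup E_i$ has simple normal crossings and $\varphi'$ extends to a morphism $\bar\varphi$ to the projective completion of $V'$. It need not be equivariant. Let $m_i\geq0$ be the multiplicity of $E_i$ in the pullback of the hyperplane at infinity. If $m_i=0$, the generic point of $E_i$ maps to $Y'$. It does not map into $U'$, since $\overline{U'}$ is separated. So in this case $\operatorname{ord}_{E_i}h_0>0$. We can therefore choose a positive power $h$ of $h_0$ such that
\[r_i:=\operatorname{ord}_{E_i}h-m_i\neq0\quad\text{for all }i.\]

Let $E_0$ be the pullback under $\bar\varphi$ of the hyperplane $\xi(z)=ct$. For general $(\xi,c)$, Bertini's theorem shows that $E_0$ is smooth and that $E+E_0$ has simple normal crossings. The complement of this divisor is the affine variety $W'=U'-f^{-1}(c)$. The function $w=h\cdot(f-c)$ has order $r_i$ along $E_i$ and order $1$ along $E_0$.

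Let $e$ be a prime dividing no $r_i$. Then $\cK_e(w)$ has nontrivial monodromy around every boundary component. So its cohomology on $W'$ agrees with its cohomology with compact support. By Artin's vanishing theorem and duality, it is concentrated in degree $n$. Hence
\[\dim H^n_c(W',\cK_e(w))=(-1)^n\chi(W')=\deg c_n\big(\Omega^1_{\overline{U'}}(\log(E+E_0))\big).\]
The section $\mathrm dw/w$ of this bundle has a nonzero residue along every boundary component, so it does not vanish on the boundary. Its zero scheme $\Xi$ is thus proper and contained in the affine variety $W'$. So $\Xi$ is finite, and the Chern number is its length.

Since the characteristic is $0$, the Lie algebra $\mathfrak b'$ of $B'$ generates the tangent bundle of $U'$. For $v\in\mathfrak b'$, the logarithmic derivative of $h$ along $v$ is a constant $\nu(v)$. So the scheme $\Xi$ is defined in $W'$ by the equations
\[\xi(v\varphi'(x))+\nu(v)\big(\xi(\varphi'(x))-c\big)=0\qquad(v\in\mathfrak b').\]
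They are affine linear in $\varphi'(x)$. Taking $n$ general elements $v$, we get an affine linear map $\pi:V'\to\A^n$. The fiber of $\pi\varphi'$ over $0$ contains $\Xi$, and each point of $\Xi$ is isolated in this fiber. At these points $\pi\varphi'$ is quasi-finite, hence flat. So the length of $\Xi$ is at most the degree of $\pi\varphi'$. By B\'ezout's theorem this degree is at most $\deg\varphi'$.
\end{proof}

\begin{lem}\label{special}
Let $R$ be a complete discrete valuation ring with residue field $\bar k$. Let $\cW$ be a smooth affine $R$-scheme of relative dimension $n$, with special fiber $W_s$ and geometric generic fiber $W_{\bar\eta}$. For any lisse sheaf $\cF$ on $\cW$, the specialization map $H^n_c(W_s,\cF)\to H^n_c(W_{\bar\eta},\cF)$ is injective.
\end{lem}

\begin{proof}
We use Gabber's form of Artin's theorem \cite[Section 2]{Illusie2}: for an affine morphism $\pi$ of schemes of finite type over $R$, the functor $R\pi_*$ is right $t$-exact for the perverse $t$-structure. By duality $R\pi_!$ is left $t$-exact.

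Take for $\pi$ the structure morphism of $\cW$. As $\cF[n+1]$ is perverse, $i^!R\pi_!\cF$ is concentrated in degrees $\geq n+1$, where $i$ is the inclusion of the closed point. On the other hand $R^j\pi_!\cF=0$ for $j<n$, because the fibers are smooth and affine. Hence $H^n(i^!R\pi_!\cF)$ is the space of sections of $R^n\pi_!\cF$ supported at the closed point. This space is the kernel of the specialization map, which is therefore zero.
\end{proof}

\begin{lem}\label{compare}
Let $U$ be a smooth affine $\bar k$-variety of dimension $n$, with a lisse sheaf $\cN$ and a regular function $f$. Let $e$ be prime to $p$. For all $\tau,c\in\bar k$ outside a finite set,
\[\dim H^n_c\big(U,\cN\otimes\cL_\psi(\tau f)\big)\leq\dim H^n_c\big(U-f^{-1}(c),\cN\otimes\cK_e(f-c)\big).\]
\end{lem}

\begin{proof}
Direct images with compact support under affine morphisms are left $t$-exact \cite[4.1.2]{BBD}. So $Rf_!\cN[n]$ lies in $\pD^{\geq0}(\A^1)$. If $M$ is its perverse cohomology in degree $0$, the same fact identifies the two groups with
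\[H^0_c\big(\A^1,M\otimes\cL_\psi(\tau x)\big)\quad\text{and}\quad H^0_c\big(\A^1-\{c\},M\otimes\cK_e(x-c)\big).\]
A perverse sheaf on an affine curve has compactly supported cohomology only in degrees $0$ and $1$. Let $r$ be the generic rank of $\mathcal H^{-1}(M)$.

For all but finitely many $\tau$, the generic fiber of $\mathcal H^{-1}(M)$ has no quotient isomorphic to that of $\cL_\psi(-\tau x)$. Then the first complex has no $H^1_c$. Tensoring with $\cL_\psi(\tau x)$ raises the Swan conductor at $\infty$ by at most $r$. So by the Grothendieck--Ogg--Shafarevich formula, the first group has dimension at most $\chi_c(\A^1,M)+r$.

If $M$ is lisse at $c$, the same formula shows that the second complex has Euler characteristic exactly $\chi_c(\A^1,M)+r$. The dimension of the second group is at least this number.
\end{proof}

\begin{thm}\label{genericbound}
Under Assumption \ref{lift}, we have $\dim H^n(\xi)\leq\deg\varphi'$ for all $\xi$ in a dense open subset of $V^*$.
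\end{thm}

\begin{proof}
We may assume that $R$ is complete. Let $h$ be the function given by Proposition \ref{charzero} on the geometric generic fiber of $\cU$, and choose a large prime $e\neq p$ as in that proposition. After a finite extension of $R$, the function $h$ is defined on the generic fiber. The scheme $\cU$ is regular and its special fiber is integral. So after multiplying $h$ by a constant, we may assume that it is invertible on $\cU$. Let $\cN$ be the restriction of $\cK_e(h)$ to $U$.

Since $\varphi$ is quasi-finite, (\ref{generic}) applies to the direct images with compact support of $\cN[n]$ and $\cL[n]$ from $U$, and of $\cL[n-1]$ from $X_{\bar k}-U$. Recall also that $U$ is smooth and affine. So there is a dense open set $O\subset V^*$ with the following properties for $\xi\in O$:
\begin{itemize}
\item $R\Gamma_c(U,\cN\otimes\cL_\psi(f_\xi))$ and $R\Gamma_c(U,\cL\otimes\cL_\psi(f_\xi))$ are concentrated in degree $n$, with dimensions independent of $\xi$;
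\item $H^n_c(X_{\bar k}-U,\cL\otimes\cL_\psi(f_\xi))=0$.
\end{itemize}
By a theorem of Deligne \cite[Section 2]{Illusie1}, tensoring a lisse sheaf with a rank one sheaf of finite order prime to $p$ does not change its Euler characteristic. So the two dimensions in the first item are equal; call them $d$. By the second item and the excision sequence, $\dim H^n(\xi)\leq d$ on $O$.

It remains to bound $d$. Fix $\xi\in O$. Then $\tau\xi\in O$ for almost all $\tau$, so Lemma \ref{compare} gives $c\in\bar k$ with
\[d\leq\dim H^n_c\big(U-f_\xi^{-1}(c),\cK_e(h\cdot(f_\xi-c))\big).\]
The lifts of $(\xi,c)$ to $R$ are Zariski dense in $V'^*\times\A^1$. Choose a lift $(\tilde\xi,\tilde c)$ which is general in the sense of Proposition \ref{charzero}. Apply Lemma \ref{special} to the open subset of $\cU$ where $f_{\tilde\xi}-\tilde c$ is invertible, with the sheaf $\cK_e(h\cdot(f_{\tilde\xi}-\tilde c))$. Together with Proposition \ref{charzero}, this gives $d\leq\deg\varphi'$.
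\end{proof}

\section{Application: Estimates of the sums}\label{secsums}

\begin{proof}[Proof of Theorem \ref{main}]
The complex $K=\varphi_!\cL[n]$ is semi-invariant. It is a sheaf placed in degree $-n$ whose support has dimension $n$, so it lies in $\pD^{\leq0}$. Since $H^i(\xi)=H^{i-n}_c(V,K\otimes\cL_\psi(\xi))$, parts (1) and (2) follow from Theorem \ref{lisse}.

In (3), the variety $X$ is smooth and affine. So $H^i(\xi)=0$ for $i<n$, and hence for $i\neq n$ by (1). The dimension is given by Theorem \ref{euler} and Lemma \ref{milnor}. As $\varphi$ is finite, $K$ is perverse and pure of weight $n$. So its Fourier--Deligne transform is perverse and pure of weight $n+\dim V$ \cite[2.2]{KL}. On $V^*_\nd$ this transform is a lisse sheaf placed in degree $-\dim V$. That sheaf is therefore pointwise pure of weight $n$.

Finally, if $V^*_\nd$ is nonempty, it is a connected dense open set, and $\dim H^n(\xi)$ is constant on it by (2). So (4) follows from Theorem \ref{genericbound}.
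\end{proof}

\begin{proof}[Proof of Corollary \ref{sums}]
By the trace formula and Deligne's theorem on weights \cite[3.3.1]{WeilII},
\[|S(\xi,k')|\leq\sum_iq'^{i/2}\dim H^i(\xi).\]
The $H^i(\xi)$ are the stalks of finitely many constructible sheaves on $V^*$. So $\sum_i\dim H^i(\xi)$ is bounded by a constant $c$. Now apply Theorem \ref{main} and Proposition \ref{degree}. If $X$ is smooth and affine, the terms with $i<n$ vanish.
\end{proof}

In the situation of Theorem \ref{main}(3), all the Frobenius eigenvalues have the same absolute value. So the upper limit of $|S(\xi,k')|/q'^{n/2}$ over the extensions $k'$ is exactly $\mu(f_\xi)$.

\subsection{}\label{groups}
Let us compare with the known cases. Take $X=\A^n$ and $G=\mathrm{GL}_n$, and let $V^*$ be the space of polynomials of degree at most $d$. A polynomial is nondegenerate when the partial derivatives of its part of degree $d$ have no common nonzero root. Then $\mu=(d-1)^n$, and we get Deligne's bound.

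Next let $X$ be a reductive group, with $G=X\times X$, and let $\varphi$ be given by a family of representations. The nonzero orbits of $G\times\Gm$ in $C$ pass through the idempotents attached to those faces of the Newton polytope which do not contain the origin \cite[Section 1]{LL}. So our nondegeneracy condition is that of \cite{FL,LL,FLL}. Restricting eigenvectors to a maximal torus shows that $\Delta$ lies in the dominant part of the Newton polytope at infinity. Thus Corollary \ref{sums} contains the estimates of these papers, and those for tori. If $X$ is semisimple, then $\varphi$ is finite, so the estimate also holds for representations that do not lift.

\subsection{}
Here is an example on a symmetric space. Suppose $p$ is odd. Let $X$ be the variety of invertible symmetric $r\times r$ matrices, on which $\mathrm{GL}_r$ acts by $A\mapsto gAg^{\mathsf T}$. Thus $n=r(r+1)/2$. Consider the functions
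\[f(A)=P(A)+Q(A^{-1}),\]
where $P$ and $Q$ are polynomials of degree at most $d$. The corresponding morphism $\varphi$ is finite. Every point of $C$ comes from a pair $(A,A')$ of symmetric matrices with $AA'=0$, and $\xi$ takes the value $P_d(A)+Q_d(A')$ there. Here $P_d$ and $Q_d$ are the parts of degree $d$. Write $\nabla$ for the gradient with respect to the trace form. Then $f$ is nondegenerate if the system
\[AA'=0,\qquad A\,\nabla P_d(A)=\nabla Q_d(A')\,A'\]
has no nonzero solution over $\bar k$.

The $B$-eigenvectors are the monomials in the leading principal minors. On diagonal matrices, those that are regular on $X$ restrict to $\prod a_i^{\lambda_i}$ with $\lambda_1\geq\dots\geq\lambda_r$, and their weights are $2\lambda$ up to sign. If such a monomial belongs to $\mathcal A_m$, then $\sum|\lambda_i|\leq md$. So for nondegenerate $f$ and any character $\chi$ of $k^\times$, we obtain
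\[\Big|\sum_{A\in X(k)}\chi(\det A)\psi(f(A))\Big|\leq q^{n/2}\,n!\int_{\substack{\lambda_1\geq\dots\geq\lambda_r\\ \sum|\lambda_i|\leq d}}\ \prod_{i<j}\frac{2(\lambda_i-\lambda_j)}{j-i}\,\mathrm d\lambda.\]

\appendix
\section{Spherical cones}\label{app}

In this appendix the ground field is algebraically closed and $X$ is spherical. Let $T\subset B$ be a maximal torus, $B_u$ the unipotent radical of $B$, and $B^-$ the opposite Borel subgroup. For a dominant weight $\lambda$, let $H^0(\lambda)$ be the module induced from the character $\lambda$ of $B^-$. Its dimension is given by Weyl's formula in every characteristic. The first proof follows the counting argument of \cite{Brion}, with complete reducibility replaced by a comparison with induced modules as in \cite{Grosshans}.

\begin{proof}[Proof of Proposition \ref{degree}]
Every finite dimensional $G$-module $M$ satisfies
\[\dim M\leq\sum_\lambda\dim(M^{B_u})_\lambda\cdot\dim H^0(\lambda).\]
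Indeed, let $\lambda$ be a maximal weight of $M$. Then $M_\lambda\subset M^{B_u}$, and the projection $M\to M_\lambda$ is $B^-$-equivariant. It induces a $G$-map $M\to H^0(\lambda)^{\oplus\dim M_\lambda}$ whose kernel does not have the weight $\lambda$. The inequality follows by induction, applied to this kernel.

Since $B$ has an open orbit in $X$, the weights of $\mathcal A_m^{B_u}$ have multiplicity one. They lie in $\Lambda\cap m\Delta$. The set $\Delta$ is convex and compact, because $\mathcal A$ is a finitely generated domain. Let $r$ be the rank of $\Lambda$. We get
\[\dim\mathcal A_m\leq\sum_{\lambda\in\Lambda\cap m\Delta}\ \prod_{\alpha\in\Sigma^+}\frac{\langle\lambda+\rho,\alpha^\vee\rangle}{\langle\rho,\alpha^\vee\rangle}=\Big(\frac{D(\Delta)}{n!}+o(1)\Big)m^{r+|\Sigma^+|}.\]
On the other hand $\dim\mathcal A_m\sim\deg\varphi\cdot m^n/n!$. It therefore suffices to prove that $r+|\Sigma^+|\leq n$.

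Eigenvectors with linearly independent weights are algebraically independent. So there are $r$ algebraically independent $B_u$-invariant rational functions on $X$, and a general $B_u$-orbit has dimension at most $n-r$. We show that its dimension is at least $|\Sigma^+|$.

By the Lie--Kolchin theorem, every eigenvector in the function field is a quotient of eigenvectors in $\mathcal A$. The latter have dominant weights. Taking products, we find an eigenvector $h\in\mathcal A_m$ whose weight $\lambda$ satisfies $\langle\lambda,\alpha^\vee\rangle>0$ for all $\alpha\in\Sigma^+$. Let $M$ be the $G$-module generated by $h$. Its highest weight $\lambda$ has multiplicity one.

Evaluation at a general point $x\in X$ defines a line $l_x\subset M^*$, equivariantly in $x$. Since $h(x)\neq0$, the closure of $Tl_x$ in $\PP(M^*)$ contains the lowest weight line $l_0$. The torus $T$ normalizes $B_u$, and the dimension of orbits is lower semicontinuous. Hence
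\[\dim B_ux\geq\dim B_ul_x\geq\dim B_ul_0.\]
The reduced stabilizer of $l_0$ is a parabolic subgroup containing $B^-$, and $-\lambda$ extends to a character of it. So no root in $\Sigma^+$ is a root of its Levi factor. As $B_ul_0$ is open in $Gl_0$, its dimension is at least $|\Sigma^+|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exist}]
We first work over $\overline{\mathbb Q}$. The group $B\times\Gm$ has an open orbit in $Z$. So $G\times\Gm$ has finitely many orbits in $Z$ \cite{Knop}. Let $O\neq\{0\}$ be one of them, contained in $C$.

We claim that $G$ is transitive on $O$. Otherwise the stabilizer of a point has finite image in $\Gm$. Then $O$ carries a nonzero $G$-invariant function which is homogeneous of some degree $m>0$. Write it as $h_1/h_2$, where the $h_i$ are regular $(B\times\Gm)$-eigenvectors on the closure of $O$. By complete reducibility they extend to eigenvectors $\tilde h_i$ on $Z$ with the same weights. The rational function $\tilde h_1/(t^m\tilde h_2)$ is invariant under $B\times\Gm$, so it is constant. Thus $\tilde h_1$ vanishes on $C$, which is a contradiction.

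It follows that $\g z$ is the tangent space of $O$ at each $z\in O$. So the variety of pairs $(z,\xi)\in O\times V^*$ with $\xi(\g z)=0$ has dimension $\dim V$. It is stable under scaling $z$, so its image in $V^*$ has smaller dimension. A point $\xi$ outside the finitely many such images is nondegenerate.

Finally, spread out $G$, $\varphi$, $Z$ and this $\xi$ over a localization of a ring of integers. The equations $t=0$ and $\xi(vz)=0$, for $v\in\g$, define a closed subscheme of $\PP(Z)$ with empty generic fiber. Its fibers at almost all primes are therefore empty. At these primes the reduction of $\xi$ is nondegenerate.
\end{proof}

\begin{thebibliography}{FLL}

\bibitem[AS]{AS} A. Adolphson and S. Sperber, \emph{Exponential sums and Newton polyhedra: cohomology and estimates}, Ann. of Math. \textbf{130} (1989), 367--406.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

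\bibitem[B]{Brion} M. Brion, \emph{Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques}, Duke Math. J. \textbf{58} (1989), 397--424.

\bibitem[D1]{Milnor} P. Deligne, \emph{La formule de Milnor}, SGA 7 II, Expos\'e XVI, Lecture Notes in Math. \textbf{340}, Springer, 1973.

\bibitem[D2]{WeilI} P. Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES \textbf{43} (1974), 273--307.

\bibitem[D3]{SGA} P. Deligne, \emph{Cohomologie \'etale} (SGA $4\frac12$), Lecture Notes in Math. \textbf{569}, Springer, 1977.

\bibitem[D4]{WeilII} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem[DL]{DL} J. Denef and F. Loeser, \emph{Weights of exponential sums, intersection cohomology, and Newton polyhedra}, Invent. Math. \textbf{106} (1991), 275--294.

\bibitem[FK]{FK} J. Franecki and M. Kapranov, \emph{The Gauss map and a noncompact Riemann--Roch formula for constructible sheaves on semiabelian varieties}, Duke Math. J. \textbf{104} (2000), 171--180.

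\bibitem[FL]{FL} L. Fu and X. Li, \emph{Hypergeometric $\mathcal D$-modules and exponential sums for reductive groups}, arXiv:2411.11215.

\bibitem[FLL]{FLL} L. Fu, X. Li and C. Liu, \emph{Arithmetic hypergeometric $\mathcal D$-modules and exponential sums on reductive groups}, arXiv:2608.00470.

\bibitem[G]{Grosshans} F. Grosshans, \emph{Contractions of the actions of reductive algebraic groups in arbitrary characteristic}, Invent. Math. \textbf{107} (1992), 127--133.

\bibitem[H]{Huh} J. Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos. Math. \textbf{149} (2013), 1245--1266.

\bibitem[I1]{Illusie1} L. Illusie, \emph{Th\'eorie de Brauer et caract\'eristique d'Euler--Poincar\'e (d'apr\`es P. Deligne)}, Ast\'erisque \textbf{82--83} (1981), 161--172.

\bibitem[I2]{Illusie2} L. Illusie, \emph{Perversit\'e et variation}, Manuscripta Math. \textbf{112} (2003), 271--295.

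\bibitem[Kap]{Kap} M. Kapranov, \emph{Hypergeometric functions on reductive groups}, in: Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World Scientific, 1998, 236--281.

\bibitem[Kat]{Katz} N. Katz, \emph{Estimates for ``singular'' exponential sums}, Int. Math. Res. Not. (1999), no. 16, 875--899.

\bibitem[KL]{KL} N. Katz and G. Laumon, \emph{Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES \textbf{62} (1985), 145--202.

\bibitem[Kaz]{Kaz} B. Kazarnovskii, \emph{Newton polyhedra and the B\'ezout formula for matrix-valued functions of finite-dimensional representations}, Funct. Anal. Appl. \textbf{21} (1987), 319--321.

\bibitem[Kn]{Knop} F. Knop, \emph{The Luna--Vust theory of spherical embeddings}, in: Proceedings of the Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991, 225--249.

\bibitem[L]{Laumon} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES \textbf{65} (1987), 131--210.

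\bibitem[LL]{LL} X. Li and C. Liu, \emph{$p$-adic hypergeometric $\mathcal D^\dagger(\infty)$-module and exponential sums on reductive groups}, arXiv preprint, December 2025.

\end{thebibliography}

\end{document}
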